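\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\bN}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Red}{\operatorname{Red}}

\title{Universal concentration and limit laws for the\\
Horton--Strahler number of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Horton--Strahler number of a uniform plane tree with arbitrary prescribed degrees, up to an error that has doubly exponential tails with absolute constants. For size-conditioned critical Galton--Watson trees attracted to a stable law of index $\alpha\in(1,2]$, we replace the known law of large numbers by the full asymptotic distribution, which is governed by a function of $\alpha$ alone. When $\alpha=1$, we remove the local regularity assumption from the law of large numbers and bound the error by $O(\ln\ln n)$. We also construct a critical offspring distribution that admits no law of large numbers. The proofs represent Horton pruning as a random monotone version of Newton's method.
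\end{abstract}

\section{Introduction}

The Horton--Strahler number records how many times a tree branches into parts of equal complexity. We study it together with the numbers of branches of each order.

\begin{definition}
Let $t$ be a finite rooted tree. Its leaves have \emph{order} $0$. If the largest order among the children of a vertex is $j$, then this vertex has order $j$ when just one child has order $j$, and $j+1$ otherwise. The \emph{Horton--Strahler number} $\HS(t)$ is the order of the root. We write $B_k(t)$ for the number of vertices of order $k$ that have no child of order $k$.
\end{definition}

\subsection*{Background}

For uniform binary trees of size $n$, Flajolet, Raoult \& Vuillemin~\cite{FRV} and Kemp~\cite{Ke} computed the law of $\HS$ and showed that its mean is $\log_4n$ plus a bounded oscillating term. Devroye \& Kruszewski~\cite{DK} gave exponential tail bounds, and Drmota \& Prodinger~\cite{DP} treated a variant for trees of higher arity. Brandenberger, Devroye \& Reddad~\cite{BDR} proved that $\HS\sim\log_4n$ in probability for all size-conditioned critical Galton--Watson trees with finite variance.

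Our starting point is the work of Khanfir~\cite{Kh}. In the domain of attraction of an $\alpha$-stable law with $\alpha\in(1,2]$, he proved that
\begin{equation}\label{LLN}
\HS\sim\tfrac1\alpha\log_{\alpha/(\alpha-1)}n\quad\text{in probability}.
\end{equation}
He also obtained a law of large numbers for $\alpha=1$, which requires regularly varying offspring probabilities when the size is exactly $n$. Section~6 of~\cite{Kh} asks for (i) the fluctuations, (ii) a condition for $\HS=o(\ln n)$ without a domain of attraction, and (iii) results for other models, such as prescribed degrees or offspring distributions depending on $n$. In~\cite{Kh2}, he answers (i) for one offspring distribution per index, the one with generating function $s+\frac1\alpha(1-s)^\alpha$. We know of no earlier proof of tightness that covers all laws with finite variance.

\subsection*{Framework and main results}

Let $\bN=\{0,1,\dots\}$. The letters $C,c$ denote positive \emph{absolute} constants that may change from line to line. Call $\Psi:[0,1]\to[0,\infty)$ \emph{admissible} if
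\[
\Psi(s)=\sum_{d\ge2}w_d\big((1-s)^d-1+ds\big)\quad\text{with}\quad w_d\ge0\quad\text{and}\quad0<\sum_{d\ge2}dw_d<\infty.
\]
Its Newton map, the orbit of $1$, and the associated centering are
\begin{equation}\label{newton}
N(s)=s-\frac{\Psi(s)}{\Psi'(s)},\qquad r_k=N^k(1),\qquad h(\Psi)=\min\{k\in\bN:\Psi(r_k)\le1\},
\end{equation}
where $N(0)=0$ and $N^k$ is the $k$-th iterate of $N$.

\paragraph*{Prescribed degrees.}
A \emph{degree sequence} is a vector $\bd\in\bN^n$ with sum $n-1$. Let $\tau_\bd$ be uniform among the plane trees whose multiset of out-degrees is that of $\bd$, and set
\[
\Psi_\bd(s)=\sum_{i=1}^n\big((1-s)^{d_i}-1+d_is\big).
\]

\begin{theorem}\label{thm:deg}
Let $\bd$ be any degree sequence with $\max_id_i\ge2$, and define $r_k$ and $h$ by \eqref{newton} with $\Psi=\Psi_\bd$. For all $k,m\in\bN$ and $x\ge0$,
\begin{gather}
\P\Big(\big|\sqrt{B_k(\tau_\bd)}-\sqrt{\Psi_\bd(r_k)}\big|>x\Big)\le Ce^{-cx^2},\label{horton}\\
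\P\big(\HS(\tau_\bd)\ge h+m\big)\le Ce^{-c2^m},\qquad
\P\big(\HS(\tau_\bd)<h-m\big)\le Ce^{-c4^m}.\label{tails}
\end{gather}
Moreover, $h\le\lceil\log_4\ell\rceil$, where $\ell$ is the number of leaves.
\end{theorem}

\paragraph*{General Galton--Watson trees.}
Throughout, $\mu$ is a probability measure on $\bN$ that is \emph{critical}, by which we mean $\sum_kk\mu(k)=1$ and $\mu(0)>0$. It is \emph{aperiodic} if its support generates $\mathbb Z$. Let $\tau$ be a Galton--Watson tree with offspring distribution $\mu$. Let $\tau_n$ be $\tau$ conditioned on $\#\tau=n$, for those $n$ for which this event has positive probability.

If $\varphi$ is the generating function of $\mu$, then $\psi(s)=\varphi(1-s)-(1-s)$ is admissible. By \cite[Proposition~3.2]{Kh}, its Newton orbit is $r_k=\P(\HS(\tau)\ge k)$. Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$, let $W_n=\sum_{i\le n}(\xi_i-1)$, and set
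\[
p_k=\psi(r_k),\qquad h_n=\min\{k\in\bN:np_k\le1\},\qquad
K_n=\frac{\max_j\P(W_{\lfloor n/2\rfloor}=j)}{\P(W_n=-1)}\ge1.
\]

\begin{theorem}\label{thm:gw}
For every critical $\mu$ and every $n$, the bounds \eqref{horton} and \eqref{tails} hold with $\tau_\bd$, $\Psi_\bd(r_k)$, $h$ and $C$ replaced by $\tau_n$, $np_k$, $h_n$ and $CK_n$.
\end{theorem}

Since the constants are absolute, $\mu$ may depend on $n$. These two theorems thus address the single-type part of question (iii).

\paragraph*{The cases where $\alpha\in(1,2]$.}
Our main asymptotic result answers question (i) in the whole domain of attraction. Set $R=(\frac\alpha{\alpha-1})^\alpha$.

\begin{theorem}\label{thm:stable}
Let $\alpha\in(1,2]$. There is a continuous nonincreasing function $F_\alpha$ on $(0,\infty)$, with $F_\alpha(0+)=1$ and $F_\alpha(\infty)=0$, such that the following holds. If $\mu$ is critical, aperiodic and in the domain of attraction of an $\alpha$-stable law, then $\sup_nK_n<\infty$ and
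\begin{equation}\label{limit}
\sup_{k\in\bN}\big|\P(\HS(\tau_n)<k)-F_\alpha(np_k)\big|\xrightarrow[n\to\infty]{}0.
\end{equation}
The function $F_\alpha$ is determined by the fact that
\[
G(\lambda)=1+\frac1{\alpha\Gamma(1-1/\alpha)}\int_0^\infty(1-e^{-\lambda x})F_\alpha(x)\frac{\dd x}{x^{1+1/\alpha}}
\]
is analytic at $0$ and satisfies
\begin{equation}\label{funct}
G(R\lambda)=G(\lambda)+\frac\lambda{\alpha-1}\,G(\lambda)^{1-\alpha},\qquad\lambda\ge0.
\end{equation}
\end{theorem}

In particular, $\HS(\tau_n)-h_n$ is tight, with doubly exponential tails. Since $p_k/p_{k+1}\to R$, we have $h_n\sim\log_Rn$, and \eqref{LLN} follows. For the special law treated in~\cite{Kh2}, the existence of the limit is due to Khanfir; our proof does not use his result.

\begin{corollary}\label{cor:var}
If $\mu$ is critical, aperiodic and has finite variance, then $\kappa=\lim_k4^kp_k$ exists in $(0,\infty)$ and, uniformly in $k$,
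\[
\P(\HS(\tau_n)<k)=F_2(\kappa n4^{-k})+o(1),\qquad F_2(x)=4\pi^{5/2}x^{3/2}\sum_{j\ge1}j^2e^{-\pi^2j^2x}.
\]
\end{corollary}

So the oscillating law of the binary case is universal, up to the phase $\kappa$, under a second moment assumption alone.

\paragraph*{The $1$-stable and irregular cases.}
The domain of attraction of a $1$-stable law corresponds to $\mu([x,\infty))\sim L(x)/x$ with $L$ slowly varying. Following~\cite{Kh}, choose $a_n\to\infty$ with $a_n\sim nL(a_n)$, and set
\[
b_n=n\E\big[W_1\I{|W_1|>a_n}\big],\qquad\Upsilon(s)=\int_s^1\frac{\dd r}{r\ln(r/N(r))}.
\]

\begin{theorem}\label{thm:cauchy}
If $\mu$ is critical, aperiodic and in the domain of attraction of a $1$-stable law, then
\[
\P\big(|\HS(\tau_n)-h_n|>2\log_2\ln n+C\big)\longrightarrow0,
\]
and $\HS(\tau_n)/\Upsilon(1/b_n)\to1$ in probability.
\end{theorem}

The last convergence is \cite[Theorem~1.6]{Kh} under the extra assumption $\mu(n)\sim L(n)/n^2$, which is needed there to apply the condensation results of Kortchemski \& Richier~\cite{KR}. We next answer question (ii) under a weak lower bound on $\mu$, and show that no deterministic equivalent exists in general.

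\begin{theorem}\label{thm:irr}
\begin{itemize}
\item[$(i)$] Let $\mu$ be critical and aperiodic with $\mu([x/2,x])\ge\exp(-x^{o(1)})$ as $x\to\infty$. Then $\HS(\tau_n)/\ln n\to0$ in probability if and only if $r_k^{1/k}\to0$.
\item[$(ii)$] There is a critical aperiodic $\mu$ such that, along a subsequence, $\HS(\tau_n)/\log_4n$ converges in law to the uniform distribution on $\{0,1\}$.
\end{itemize}
\end{theorem}

\paragraph*{Method.}
Iterated pruning is a classical tool. Its action on unconditioned Galton--Watson trees was studied by Burd, Waymire \& Winn~\cite{BWW} and by Kovchegov \& Zaliapin~\cite{KZ}. The link between $\HS$ and Newton's method for generating functions is also known: see Esparza, Luttenberger \& Schlund~\cite{ELS}. We add two ingredients. First, the successive prunings of $\tau_\bd$ are described exactly by the iterates of one random nondecreasing map that approximates $N$. It is built from random marks, in the spirit of the Poissonization used in~\cite{CP,ABHK}. Second, in the coordinate $\sqrt\Psi$ this map has noise of order at most one, while $N$ is a strict contraction, uniformly in $\Psi$.

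\subsection*{Organisation of the paper}

Section~\ref{sec:tools} collects known results. Section~\ref{sec:dist} constructs the random Newton map and proves Theorems~\ref{thm:deg} and~\ref{thm:gw}. Section~\ref{sec:stable} proves Theorem~\ref{thm:stable} and Corollary~\ref{cor:var}, and Section~\ref{sec:irr} proves Theorems~\ref{thm:cauchy} and~\ref{thm:irr}. Section~\ref{sec:open} lists what remains open.

\section{Framework and tools}\label{sec:tools}

\subsection{Plane trees}

The vertices of order $k$ of a tree $t$ form $B_k(t)$ disjoint descending paths. The last vertex of a path of order $k+1$ has at least two children that start paths of order $k$. Hence $B_k\ge2B_{k+1}$, and
\begin{equation}\label{SB}
\HS(t)<k\iff B_k(t)=0,\qquad\HS(t)\ge k+m\implies B_k(t)\ge2^m.
\end{equation}
We use two standard consequences of the cycle lemma, see \cite[Chapter~6]{Pi}.
\begin{itemize}
\item[(T1)] If $\bd$ is a degree sequence of length $n$, there are $(n-1)!$ plane trees labelled by $\{1,\dots,n\}$ in which each vertex $i$ has $d_i$ children. Erasing the labels of a uniform one gives $\tau_\bd$.
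\item[(T2)] We have $\P(\#\tau=n)=\frac1n\P(W_n=-1)$. The tree $\tau_n$ has the law of $\tau_\bd$, where $\bd$ is $(\xi_1,\dots,\xi_n)$ conditioned on $W_n=-1$.
\end{itemize}

\subsection{Limit theorems and inequalities of the literature}

\begin{proposition}[{\cite[Chapter~8]{BGT}, \cite[Chapter~XVII]{Fe}}]\label{prop:llt}
Let $\mu$ be as in Theorem~\ref{thm:stable}. Then $\psi$ varies regularly at $0$ with index $\alpha$, and $s\psi'(s)\sim\alpha\psi(s)$. Define $a_n$ for large $n$ by $n\psi(1/a_n)=1$. Then $a_n$ varies regularly with index $1/\alpha$ and
\[
\sup_{j\in\mathbb Z}\big|a_n\P(W_n=j)-g(j/a_n)\big|\longrightarrow0,
\]
where $g$ is the density with Laplace transform $e^{\lambda^\alpha}$. It is bounded and uniformly continuous, and $g(0)=1/(\alpha\Gamma(1-1/\alpha))$.
\end{proposition}

This gives $\sup_nK_n<\infty$. It also gives $r_{k+1}/r_k\to1-1/\alpha$, and so $p_k/p_{k+1}\to R$.

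\begin{proposition}\label{prop:kh}
Let $\mu$ be as in Theorem~\ref{thm:cauchy}.
\begin{itemize}
\item[$(i)$] The function $\Upsilon$ is decreasing and slowly varying at $0$, $\Upsilon(r_k)\sim k$, and $\ln\ln n=o(\Upsilon(1/b_n))$.
\item[$(ii)$] The function $\overline L(x)=\int_x^\infty L(v)v^{-1}\dd v$ is slowly varying, $\psi(s)\sim s\overline L(1/s)$ as $s\to0$, and $b_n\sim n\overline L(b_n)\to\infty$.
\end{itemize}
\end{proposition}

For $(i)$, see \cite[Propositions~1.4 and~5.2, Theorem~1.5]{Kh}. For $(ii)$, see \cite[Proposition~2.12]{Kh} and \cite[Lemma~4.3]{Be}.

\begin{proposition}[McDiarmid \& Reed~\cite{MR}; see also~\cite{BLM}]\label{prop:mr}
Let $V\ge0$ be a function of finitely many independent variables, and let $V_i$ be its infimum over the $i$-th variable. If $V-V_i\le1$ for all $i$ and $\sum_i(V-V_i)\le2V$, then for all $t>0$,
\[
\P(|V-\E V|\ge t)\le2\exp\Big(-\frac{t^2}{4(\E V+t)}\Big).
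\]
\end{proposition}

For a random variable $V\ge0$ and numbers $m\ge0$ and $K\ge1$, we write $V\approx_Km$ to mean that $\P(|\sqrt V-\sqrt m|>x)\le CKe^{-cx^2}$ for all $x\ge0$, with absolute constants. Factorizing $V-m$ shows that
\begin{equation}\label{elem}
|V-m|\ge z\max(\sqrt m,z),\qquad\text{where }z=|\sqrt V-\sqrt m|.
\end{equation}
For $t=x\max(\sqrt m,x)$ we have $t^2/(m+t)\ge x^2/2$. Therefore,
\begin{equation}\label{sqrt}
\text{if }\ \P(|V-m|\ge t)\le CKe^{-ct^2/(m+t)}\ \text{ for all }t>0,\ \text{ then }\ V\approx_Km.
\end{equation}

\section{Distribution of the Horton--Strahler number}\label{sec:dist}

\subsection{Pruning as a random Newton iteration}

Let $\ba=(a_i)$ be a finite family in $\bN$, and set $I(\ba)=\{i:a_i\ge2\}$. Let $\mathsf P_\ba$ be the uniform law on plane trees whose non-leaf vertices are labelled bijectively by $I(\ba)$, vertex $i$ having $a_i$ children. Such a tree has $1+\sum_i(a_i-1)^+$ unlabelled leaves, and it is a single leaf if $I(\ba)$ is empty. The \emph{slots} of $i\in I(\ba)$ are the pairs $(i,j)$ with $1\le j\le a_i$, and the $j$-th child of $i$ occupies the slot $(i,j)$.

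Write $\Red(t)$ for the tree obtained by suppressing all vertices with exactly one child and erasing the labels of the leaves. This operation preserves every $B_k$.

\begin{lemma}\label{lem:prune}
\begin{itemize}
\item[$(i)$] If $T$ is a uniform labelled tree with degree sequence $\ba$ as in {\rm(T1)}, then $\Red(T)$ has law $\mathsf P_\ba$.
\item[$(ii)$] Let $T$ have law $\mathsf P_\ba$, with $m=\#I(\ba)\ge1$. Let $T^-$ be $T$ with its leaves deleted, let $A$ be the set of slots occupied by non-leaf vertices, and let $a_i'$ be the number of slots of $i$ in $A$. Then $A$ is a uniform set of $m-1$ slots. Given $A$, the tree $\Red(T^-)$ has law $\mathsf P_{\ba'}$. Moreover, $B_{k+1}(T)=B_k(\Red(T^-))$ for all $k\in\bN$.
\end{itemize}
\end{lemma}

\begin{proof}
All possible values of $\Red(T)$ have the same numbers of vertices and of leaves. They therefore admit the same number of ways to label the leaves and insert the unary vertices, which proves $(i)$.

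The map $T\mapsto(A,T^-)$ is a bijection onto the pairs made of a set of $m-1$ slots and a plane tree labelled by $I(\ba)$ with the corresponding degrees $\ba'$. By (T1), each set appears in exactly $(m-1)!$ pairs. Together with $(i)$, this gives both distributional claims. Finally, a non-leaf vertex of $T$ whose children are all leaves has order $1$, since it has at least two children. By induction from the leaves, passing to $T^-$ lowers the order of every remaining vertex by exactly one.
\end{proof}

Now let $\bd$ be a degree sequence, possibly random. Given $\bd$, attach $d_i$ \emph{marks} to each $i$, all independent and uniform on $[0,1]$. Let $D_i(s)$ be the number of marks of $i$ that are strictly smaller than $s$, and write $D(s)=(D_i(s))_i$. For $0\le u\le s\le1$, set
\[
X(s,u)=\sum_iD_i(u)\I{D_i(s)\ge2},\qquad Y(s)=\sum_i\I{D_i(s)\ge2},\qquad Z(s)=\sum_i(D_i(s)-1)^+.
\]
Define $\cN(s)$ as the $Y(s)$-th smallest among the marks of the vertices of $I(D(s))$, with $\cN(s)=0$ if $Y(s)=0$. Then $\cN(s)\le s$ and, for $0<u\le s$,
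\begin{equation}\label{switch}
\cN(s)<u\iff X(s,u)\ge Y(s).
\end{equation}
For $s>0$, set $H(s)=\max\{k:\cN^k(s)>0\}$.

\begin{proposition}\label{prop:rep}
The maps $\cN$ and $H$ are nondecreasing. Fix $s\in(0,1]$ and set $t_k=\cN^k(s)$. Given $\bd$ and $D(s)$, the sequence $(\I{t_k>0}+Z(t_k))_{k\in\bN}$ has the law of $(B_k)_{k\in\bN}$ under $\mathsf P_{D(s)}$, and $H(s)$ has the law of $\HS$ under $\mathsf P_{D(s)}$. For $s=1$, these are the laws of $(B_k(\tau_\bd))_{k\in\bN}$ and $\HS(\tau_\bd)$.
\end{proposition}

\begin{proof}
Let $0<u\le s\le s'$. A vertex with $D_i(s)\le1<D_i(s')$ contributes $D_i(u)-1\le0$ to $X(s',u)-Y(s')$. Hence $X(s',u)-Y(s')\le X(s,u)-Y(s)$. By \eqref{switch}, $\cN(s')<u$ implies $\cN(s)<u$. Thus $\cN$ is nondecreasing, and so is $H$.

The sequence in the statement depends only on the marks below $s$ of the vertices of $I(\ba)$, where $\ba=D(s)$. Given $\bd$ and $\ba$, these marks are independent and uniform on $(0,s)$, and we index them by the slots of $\ba$. We prove the claim for any such family of marks, by induction on $m=\#I(\ba)$.

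If $m=0$, both sequences are $(1,0,0,\dots)$. If $m\ge1$, both begin with $1+\sum_i(a_i-1)^+$. The $m-1$ smallest marks occupy a uniform set $A$ of slots. Given $A$ and the $m$-th smallest mark $t_1$, they are independent and uniform on $(0,t_1)$. Since $Y(t_1)<m$, the induction hypothesis applies to them, and Lemma~\ref{lem:prune}~$(ii)$ completes the induction. The remaining claims follow from \eqref{SB} and Lemma~\ref{lem:prune}~$(i)$.
\end{proof}

\subsection{The Newton map is a contraction}

\begin{lemma}\label{lem:newton}
Let $\Psi$ be admissible, $y=\sqrt\Psi$, and $\theta=\sqrt{27/32}<1$. For all $s\in(0,1]$, the following holds.
\begin{itemize}
\item[$(i)$] $\frac12s\Psi'(s)\le\Psi(s)<s\Psi'(s)$, so that $0<N(s)\le s/2$ and $s^2\Psi(1)\le\Psi(s)\le s\Psi(1)$. Also, $s\Psi''(s)\le\Psi'(s)$ and $\frac12s^2\Psi''(s)\le N(s)\Psi'(s)$.
\item[$(ii)$] $\Psi(N(s))\le\frac14\Psi(s)$.
\item[$(iii)$] $|y(u)-y(v)|\le\sqrt{2\Psi'(s)}\,|\sqrt u-\sqrt v|$ for all $u,v\in[0,s]$.
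\item[$(iv)$] $|y(N(u))-y(N(v))|\le\theta\,|y(u)-y(v)|$ for all $u,v\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Psi'$ is increasing and concave, and $\Psi(0)=\Psi'(0)=0$. Together with the identity $N(s)\Psi'(s)=\int_0^sv\Psi''(v)\dd v$, this gives $(i)$, whose first inequalities appear in \cite[Lemma~3.4]{Kh}. Set $\rho=N(s)/s\in(0,\frac12]$, so that $\Psi(s)=(1-\rho)s\Psi'(s)$.

The function $q(v)=1-\Psi'(sv)/\Psi'(s)$ is nonnegative and convex on $[0,1]$, with $q(1)=0$ and $\int_0^1q=\rho$. Jensen's inequality on $[0,2\rho]$ gives $q(\rho)\le\frac12$. Therefore
\[
\frac{\Psi(N(s))}{s\Psi'(s)}=\int_0^\rho(1-q)=\int_\rho^1q\le\frac{(1-\rho)q(\rho)}2\le\frac{1-\rho}4,
\]
which is $(ii)$. For $0<v\le s$, $(i)$ gives
\begin{equation}\label{yprime}
y'(v)^2=\frac{\Psi'(v)^2}{4\Psi(v)}\le\frac{\Psi'(v)}{2v}\le\frac{\Psi'(s)}{2v},
\end{equation}
and $(iii)$ follows by integration. By $(i)$ again, $0\le N'(s)=\Psi(s)\Psi''(s)/\Psi'(s)^2\le2\rho(1-\rho)$. Since $y'(s)^2=\Psi'(s)/(4s(1-\rho))$, applying \eqref{yprime} at $v=\rho s$ yields
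\[
\Big(\frac{(y\circ N)'(s)}{y'(s)}\Big)^2\le\frac{2(1-\rho)}\rho\cdot4\rho^2(1-\rho)^2=8\rho(1-\rho)^3\le\frac{27}{32}.
\]
Integrating proves $(iv)$.
\end{proof}

\subsection{Tail estimates}

\begin{proposition}\label{prop:track}
Let $\bd$ be a possibly random degree sequence, let $\Psi$ be a deterministic admissible function, and let $K\ge1$. Assume that for all $0<u\le s\le1$,
\begin{equation}\label{hyp}
X(s,u)\approx_Ku\Psi'(s)\qquad\text{and}\qquad Y(s)\approx_KN(s)\Psi'(s).
\end{equation}
Then $\Psi(\cN^k(1))\approx_K\Psi(r_k)$ and $B_k(\tau_\bd)\approx_K\Psi(r_k)$ for all $k\in\bN$. Moreover, \eqref{tails} holds with $h=h(\Psi)$ and with $CK$ in place of $C$.
\end{proposition}

\begin{proof}
\emph{One step.} We claim that for every fixed $s\in[0,1]$ and $x>0$,
\begin{equation}\label{onestep}
\P\big(|y(\cN(s))-y(N(s))|>x\big)\le CKe^{-cx^2}.
\end{equation}
We may assume $s>0$. Set $v=N(s)$. The event $y(\cN(s))>y(v)+x$ is empty unless some $u\in(v,s)$ satisfies $y(u)=y(v)+x$. In that case it implies $X(s,u)<Y(s)$, by \eqref{switch}. But Lemma~\ref{lem:newton}~$(iii)$ gives
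\[
\sqrt{u\Psi'(s)}-\sqrt{v\Psi'(s)}\ge x/\sqrt2.
\]
So one of $\sqrt{X(s,u)}$ and $\sqrt{Y(s)}$ is more than $x/3$ away from its centering in \eqref{hyp}. The event $y(\cN(s))<y(v)-x$ is handled in the same way: take $u\in(0,v)$ with $y(u)=y(v)-x$, and note that the event implies $X(s,u)\ge Y(s)$. This proves \eqref{onestep}.

\emph{Iteration.} The iterates of $\cN$ are dependent, so we trap them between deterministic barriers. Fix $k$ and $x\ge1$; smaller $x$ only affect $C$. Set $\eta=(1+\theta)/2$ and $\delta_j=x\eta^{j-k}$ for $0\le j\le k$. Define $s_j^\pm\in[0,1]$ by letting $y(s_j^\pm)$ be the point of $[0,y(1)]$ nearest to $y(r_j)\pm\delta_j$. Let $E$ be the event that
\[
|y(\cN(s_j^\pm))-y(N(s_j^\pm))|\le(\eta-\theta)\delta_j\quad\text{for both signs and all }j<k.
\]
By \eqref{onestep}, $\P(E^c)\le CK\sum_{i\ge1}\exp(-cx^2\eta^{-2i})\le CKe^{-cx^2}$. On $E$, Lemma~\ref{lem:newton}~$(iv)$ gives
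\[
|y(\cN(s_j^\pm))-y(r_{j+1})|\le(\eta-\theta)\delta_j+\theta\delta_j=\delta_{j+1}.
\]
Being nondecreasing, $\cN$ then maps $[s_j^-,s_j^+]$ into $[s_{j+1}^-,s_{j+1}^+]$. Since $s_0^+=1$, we get $\cN^k(1)\in[s_k^-,s_k^+]$ on $E$. This is the first assertion.

\emph{Branch counts.} We have $Z(s)=X(s,s)-Y(s)$ and $\Psi(s)=s\Psi'(s)-N(s)\Psi'(s)$, and both terms of the last difference are at most $2\Psi(s)$. If $\sqrt{X(s,s)}$ and $\sqrt{Y(s)}$ are within $x$ of their centerings, then
\[
|Z(s)-\Psi(s)|\le4\sqrt2\,xy(s)+2x^2\le8x\max(y(s),x),
\]
so $|\sqrt{Z(s)}-y(s)|\le8x$ by \eqref{elem}. This also holds trivially at $s=0$. Realize $B_k(\tau_\bd)$ as in Proposition~\ref{prop:rep}. On $E$ it lies between $Z(s_k^-)$ and $1+Z(s_k^+)$. Hence $|\sqrt{B_k(\tau_\bd)}-y(r_k)|\le9x+1$ outside an event of probability $CKe^{-cx^2}$. This is the second assertion.

\emph{Tails of $\HS$.} We may assume $m\ge1$. By \eqref{SB}, $\HS\ge h+m$ implies $\sqrt{B_h}-y(r_h)\ge2^{m/2}-1$. Similarly, $\HS<h-m$ implies $m<h$ and $B_{h-m}=0$, whereas $y(r_{h-m})>2^{m-1}$ by Lemma~\ref{lem:newton}~$(ii)$. The second assertion now gives \eqref{tails}.
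\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $\beta(d)=1-(1-s)^d-ds(1-s)^{d-1}$ be the probability that at least two of $d$ marks are below $s$. Direct computation gives
\begin{equation}\label{means}
\E X(s,u)=u\sum_id_i\big(1-(1-s)^{d_i-1}\big)=u\Psi_\bd'(s),\qquad
\E Y(s)=\sum_i\beta(d_i)=N(s)\Psi_\bd'(s),
\end{equation}
where terms with $d_i=0$ vanish.

Both variables are nonincreasing in each mark, so their infimum over a mark is reached by moving it to $1$. Consider the effect of such a move at vertex $i$. If $D_i(s)\le1$, there is none. If $D_i(s)=2$, each of two marks lowers $X$ by $D_i(u)\le2$ and $Y$ by $1$. If $D_i(s)\ge3$, each of $D_i(u)$ marks lowers $X$ by $1$, and $Y$ is unchanged. No other move has any effect. Thus Proposition~\ref{prop:mr} applies to $X/2$ and to $Y$. By \eqref{sqrt}, for every deterministic degree sequence,
\begin{equation}\label{quenched}
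X(s,u)\approx_1\E X(s,u)\qquad\text{and}\qquad Y(s)\approx_1\E Y(s).
\end{equation}
Proposition~\ref{prop:track} with $K=1$ gives \eqref{horton} and \eqref{tails}. The bound on $h$ follows from Lemma~\ref{lem:newton}~$(ii)$, since $\Psi_\bd(1)=\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gw}]
Take $\bd$ as in (T2). It suffices to check \eqref{hyp} with $\Psi=n\psi$ and $K=K_n$. Set $m_X=nu\psi'(s)$ and $m_Y=nN(s)\psi'(s)$. By \eqref{quenched}, applied given $\bd$, we only need to prove that
\begin{equation}\label{annealed}
\E[X(s,u)\mid\bd]\approx_{K_n}m_X\qquad\text{and}\qquad\E[Y(s)\mid\bd]\approx_{K_n}m_Y.
\end{equation}

We use the standard device of cutting the bridge in two, as in~\cite{BDR}. The quantity $\max_j\P(W_i=j)$ is nonincreasing in $i$. So any block of at most $\lceil n/2\rceil$ coordinates of $\bd$ has density at most $K_n$ with respect to independent $\mu$-distributed variables. Apply Bernstein's inequality to each half. For any $f:\bN\to[0,1]$ with $n\operatorname{Var}f(\xi_1)\le2m$, we get
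\begin{equation}\label{bern}
\P\Big(\Big|\sum_if(d_i)-n\E f(\xi_1)\Big|\ge t\Big)\le4K_n\exp\Big(-\frac{t^2}{16(m+t)}\Big).
\end{equation}
Since $n\operatorname{Var}\beta(\xi_1)\le n\E\beta(\xi_1)=m_Y$, the second part of \eqref{annealed} follows from \eqref{means}, \eqref{bern} and \eqref{sqrt}.

The summands of $\E[X(s,u)\mid\bd]$ are unbounded, but the constraint $\sum_id_i=n-1$ removes their linear part. Set $f(d)=ud(1-s)^{d-1}$, with $f(0)=0$. This lies in $[0,1]$ because $u\le s$, and
\[
u+\E[X(s,u)\mid\bd]=nu-\sum_if(d_i),\qquad m_X=nu-n\E f(\xi_1).
\]
The variable $f(\xi_1)/u$ has mean $1-\psi'(s)$. Writing $d^2=d(d-1)+d$ shows that its second moment is at most $\psi''(s)+1-\psi'(s)$. By Lemma~\ref{lem:newton}~$(i)$,
\[
n\operatorname{Var}f(\xi_1)\le nu^2\big(\psi''(s)+\psi'(s)\big)\le2nu\psi'(s)=2m_X.
\]
So \eqref{bern} and \eqref{sqrt} give $u+\E[X(s,u)\mid\bd]\approx_{K_n}m_X$. Removing $u$ changes the square root by at most $1$, which completes the proof.
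\end{proof}

\section{Asymptotics: the cases where $\alpha\in(1,2]$}\label{sec:stable}

In this section, $\mu$ is as in Theorem~\ref{thm:stable}, $a_n$ and $g$ are as in Proposition~\ref{prop:llt}, and $K=\sup_nK_n$. Marks are attached to the random degree sequence of (T2), so that $H(1)$ has the law of $\HS(\tau_n)$. All limits in $n$ may be taken along subsequences.

\subsection{Universality of the last prunings}

\begin{lemma}\label{lem:top}
If $n\psi(s_n)\to x\in(0,\infty)$, then $H(s_n)$ converges in law to a variable $H_x$ whose law depends only on $\alpha$ and $x$.
\end{lemma}

\begin{proof}
For $b\ge2$, let $M_b=\#\{i:D_i(s_n)=b\}$. By Proposition~\ref{prop:rep}, the conditional law of $H(s_n)$ is a fixed function of $(M_b)_{b\ge2}$. It thus suffices to show that $(M_b)_{b\ge2}$ converges in law, in the discrete space of finitely supported sequences, to a limit that depends only on $\alpha$ and $x$. Consider the finite measures
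\[
\nu_{n,b}=n\sum_{d\ge b}\mu(d)\binom dbs_n^b(1-s_n)^{d-b}\,\delta_{(d-1)/a_n}.
\]
By regular variation, $a_ns_n\to z=x^{1/\alpha}$ and $\psi_n(t):=n\psi(t/a_n)\to t^\alpha$ for $t>0$. Every derivative of $\psi_n$ is monotone. By induction on the order, all derivatives therefore converge locally uniformly on $(0,\infty)$ to those of $t^\alpha$. For $\lambda\ge0$ and $w=e^{-\lambda/a_n}$, we get
\[
\int e^{-\lambda v}\nu_{n,b}(\mathrm dv)=\frac{(a_ns_n)^bw^{b-1}}{b!}\Big|\psi_n^{(b)}\big(a_n(1-w+ws_n)\big)\Big|\longrightarrow\Big|\binom\alpha b\Big|z^b(z+\lambda)^{\alpha-b}.
\]
So $\nu_{n,b}$ converges weakly to a measure $\nu_b$, of mass at most $x$, that depends only on $\alpha$, $x$ and $b$.

Fix integers $e_1,\dots,e_m\ge2$. The expected number of $m$-tuples of distinct indices $i_1,\dots,i_m$ with $D_{i_l}(s_n)=e_l$ for all $l$ is
\[
\frac{n!}{(n-m)!\,n^m}\int\frac{\P\big(W_{n-m}=-1-a_n\sum_lv_l\big)}{\P(W_n=-1)}\prod_l\nu_{n,e_l}(\mathrm dv_l)
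\longrightarrow\int\frac{g(-\sum_lv_l)}{g(0)}\prod_l\nu_{e_l}(\mathrm dv_l),
\]
by Proposition~\ref{prop:llt}. These are the mixed factorial moments of the $M_b$, and their limits are at most $x^m\|g\|_\infty/g(0)$. The method of moments gives the convergence in law of $(M_2,\dots,M_A)$ for each $A$. Finally, $\sum_b(b-1)\nu_{n,b}(\mathbb R)=n\psi(s_n)$, and each $d_i$ has density at most $K$ with respect to $\mu$. So the probability that $M_b\ne0$ for some $b>A$ is at most $Kn\psi(s_n)/A$, which completes the proof.
\end{proof}

For each $j\ge1$, the function $F^{(j)}(x)=\P(H_{xR^j}<j)$ is nonincreasing, because $H$ is nondecreasing. By Helly's theorem, we can fix an infinite set $J\subset\bN$ along which $F^{(j)}$ converges pointwise to a nonincreasing function $F$. This choice does not involve $\mu$.

\begin{lemma}\label{lem:sandwich}
If $n\to\infty$ and $k=k(n)$ satisfies $np_k\to x\in(0,\infty)$, then every limit point of $\P(\HS(\tau_n)<k)$ lies in $[F(x+),F(x-)]$.
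\end{lemma}

\begin{proof}
Fix $j\in J$ and $\varepsilon\in(0,1)$. We have $k\to\infty$ and $np_{k-j}\to xR^j$. Define $s_n^\pm$ by $n\psi(s_n^\pm)=(1\pm\varepsilon)xR^j$. We checked \eqref{hyp} in the proof of Theorem~\ref{thm:gw}, so Proposition~\ref{prop:track} gives, for large $n$,
\[
\P\big(\cN^{k-j}(1)\notin[s_n^-,s_n^+]\big)\le\zeta_j:=CK\exp(-c\varepsilon^2xR^j).
\]
Now $H(1)<k$ if and only if $\cN^j(\cN^{k-j}(1))=0$. By monotonicity of $\cN$,
\[
\P(H(s_n^+)<j)-\zeta_j\le\P(\HS(\tau_n)<k)\le\P(H(s_n^-)<j)+\zeta_j.
\]
By Lemma~\ref{lem:top}, the limit points lie between $F^{(j)}((1+\varepsilon)x)-\zeta_j$ and $F^{(j)}((1-\varepsilon)x)+\zeta_j$. Let $j\to\infty$ in $J$, and then let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

Since $F$ does not depend on $\mu$, we can study it with one convenient law. In the first two steps, take $\psi(s)=s^\alpha/(2\alpha)$. This defines a critical law with $\mu(1)=\frac12$, which is thus aperiodic. For this law, $r_k=(1-\frac1\alpha)^k$ and $p_k=R^{-k}/(2\alpha)$. By (T2) and Proposition~\ref{prop:llt}, there is a sequence $g_n\to g(0)$ such that, for all $n$ and $k$,
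\begin{equation}\label{size}
\P(\#\tau=n)=g_n\,r_kp_k\,(np_k)^{-1-1/\alpha}.
\end{equation}
Moreover, Theorem~\ref{thm:gw} gives a constant $C_\alpha$ such that
\begin{equation}\label{dom}
\P(\HS(\tau_n)<k)\le C_\alpha e^{-cnp_k}\qquad\text{and}\qquad\P(\HS(\tau_n)\ge k)\le C_\alpha(np_k)^2.
\end{equation}
The first bound holds because the event is $\{B_k(\tau_n)=0\}$. For the second, assume $np_k<1$ and let $m$ be maximal with $np_kR^m<1$. As $R\ge4\ge2\alpha$, we have $m\le k$, and hence $h_n\le k-m$. The probability is therefore at most $CKe^{-c2^m}\le C_\alpha R^{-2m-2}\le C_\alpha(np_k)^2$.

\paragraph*{Continuity of $F$.}
Let $V_k$ have the law of $p_k\#\tau$ given $\HS(\tau)=k$. Consider the probability density
\[
f_k(x)=p_k^{-1}\,\P\big(\#\tau=\lceil x/p_k\rceil\bigm|\HS(\tau)=k\big),\qquad x>0.
\]
Since $\P(\HS(\tau)=k)=r_k/\alpha$, \eqref{size} and Lemma~\ref{lem:sandwich} show that for all but countably many $x$,
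\[
f_k(x)\longrightarrow f(x):=\alpha g(0)\,x^{-1-1/\alpha}\big(F(x/R)-F(x)\big).
\]
By \eqref{dom}, $f_k(x)$ is bounded by a constant multiple of $\min(1,x^{-1-1/\alpha})$. So $f$ is a bounded probability density, and $V_k$ converges in law to a variable $V$ with density $f$.

Given $\HS(\tau)=k+1$, the last vertex of order $k+1$ has at least two children of order $k$. Replacing the subtrees of the first two such children by any other trees of order $k$ changes no other order. Since the law of $\tau$ has product form, these two subtrees are independent copies of $\tau$ given $\HS(\tau)=k$, independent of the rest of the tree. Hence $V_{k+1}$ has the law of $(V_k'+V_k'')/R+A_k$, where $V_k',V_k''$ are copies of $V_k$, $A_k\ge0$, and the three variables are independent. The $A_k$ are tight, so $V$ has the law of a similar independent sum $(V'+V'')/R+A$.

Since $f\in L^2$, the function $f*f$ is bounded and continuous. So $V$ has a continuous density, and $F(x/R)-F(x)$ agrees almost everywhere with a continuous function. Taking one-sided limits, $F$ has the same jump at $x$ and at $x/R$, for every $x$. The jumps of $F$ are summable, so they all vanish. Thus $F$ is continuous, and \eqref{dom} gives $1-C_\alpha x^2\le F(x)\le C_\alpha e^{-cx}$. We set $F_\alpha=F$.

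\paragraph*{The functional equation.}
For $z\in(0,1]$, set $v_k=\E[z^{\#\tau}\I{\HS(\tau)<k}]$. We have $\HS(\tau)\le k$ exactly when all children of the root have order less than $k$, except possibly one of order $k$. Thus $v_{k+1}=z\varphi(v_k)+z(v_{k+1}-v_k)\varphi'(v_k)$. With $w_k=1-v_k$, this reads
\begin{equation}\label{rec}
(z^{-1}-1)(1-w_{k+1})=\psi(w_k)-(w_k-w_{k+1})\psi'(w_k).
\end{equation}
Take $z=e^{-\lambda p_k}=e^{-R\lambda p_{k+1}}$. We have
\[
w_k=r_k+\sum_{n\ge1}(1-z^n)\,\P(\#\tau=n)\,\P(\HS(\tau_n)<k).
\]
By \eqref{size}, Lemma~\ref{lem:sandwich} and dominated convergence, $w_k/r_k\to G(\lambda)$, and likewise $w_{k+1}/r_{k+1}\to G(R\lambda)$. Dividing \eqref{rec} by $p_k$ and letting $k\to\infty$ gives
\[
\lambda=G(\lambda)^\alpha-\big(\alpha G(\lambda)-(\alpha-1)G(R\lambda)\big)G(\lambda)^{\alpha-1},
\]
which is \eqref{funct}. Since $F$ decays exponentially, $G$ is analytic near $[0,\infty)$, and $G(0)=1$. For $j\ge1$, \eqref{funct} expresses $R^j-1$ times the $j$-th Taylor coefficient of $G$ in terms of the previous ones. So it determines $G$. It then determines $F$, because $G'$ is the Laplace transform of $g(0)x^{-1/\alpha}F(x)$.

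\paragraph*{Uniform convergence.}
Return to a general $\mu$. By compactness, it suffices to prove \eqref{limit} along sequences $(n,k)$ with $n\to\infty$ and $np_k\to x\in[0,\infty]$. If $0<x<\infty$, use Lemma~\ref{lem:sandwich} and the continuity of $F$. If $x=\infty$, Theorem~\ref{thm:gw} gives $\P(B_k(\tau_n)=0)\to0$. If $x=0$, then $k\to\infty$ and $np_{k-m}\to0$ for every fixed $m$. So $k-h_n\to\infty$, and Theorem~\ref{thm:gw} gives $\P(\HS(\tau_n)\ge k)\to0$.\qed

\subsection{Proof of Corollary~\ref{cor:var}}

For $\alpha=2$, the function
\[
\sqrt\lambda\coth\sqrt\lambda=1+\sum_{j\ge1}\frac{2\lambda}{\lambda+\pi^2j^2}
=1+\int_0^\infty(1-e^{-\lambda x})\sum_{j\ge1}2\pi^2j^2e^{-\pi^2j^2x}\dd x
\]
is analytic at $0$ and solves \eqref{funct}, because $2\coth2v=\coth v+\tanh v$. This identifies $F_2$.

Let $\sigma^2$ be the variance of $\mu$, so that $\psi(s)\sim\sigma^2s^2/2$. By Lemma~\ref{lem:newton}~$(i)$, the function $q(s)=2\psi(s)-s\psi'(s)$ is nonnegative and nondecreasing. Moreover, $q(s)/s^3=-(\psi(s)/s^2)'$ is integrable on $(0,1]$. The intervals $(r_k,2r_k)$, $k\ge1$, are disjoint, so $\sum_kq(r_k)/r_k^2<\infty$. Now
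\[
0<\frac{2r_{k+1}}{r_k}=1-\frac{q(r_k)}{r_k\psi'(r_k)}\qquad\text{and}\qquad\psi'(r_k)\ge r_k\psi'(1).
\]
Hence $2^kr_k$ has a positive finite limit, and so does $4^kp_k$. The corollary follows from \eqref{limit}, since $F_2$ is uniformly continuous in $\ln x$ and vanishes at infinity.\qed

\section{Asymptotics: the $1$-stable and irregular cases}\label{sec:irr}

\subsection{Proofs of Theorems~\ref{thm:cauchy} and~\ref{thm:irr}~$(i)$}

The tails in Theorem~\ref{thm:gw} are doubly exponential, so a crude bound on $K_n$ is enough.

\begin{proposition}\label{prop:greedy}
Let $\mu$ be critical and aperiodic. Let $\omega$ be nondecreasing, with $\omega(x)\ge\ln x$ and $\mu([x/2,x])\ge e^{-\omega(x)}$ for all integers $x\ge x_0\ge2$. Then
\[
\P\big(|\HS(\tau_n)-h_n|>\log_2(\omega(n)\ln n)+C\big)\longrightarrow0.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:gw}, it suffices to show that $\P(W_n=-1)\ge\exp(-C\omega(n)\ln n)$ for large $n$. Call $d$ \emph{good} if $\mu(d)\ge e^{-2\omega(n)}$. For each integer $x\in[x_0,n]$, the interval $[x/2,x]$ contains a good integer. By aperiodicity, there is $m_0$ such that every integer $m\ge m_0$ is a sum of positive elements of the support of $\mu$. For large $n$, all elements of the support in $[0,m_0+x_0]$ are good.

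Let $m\in[m_0,n]$ be an integer. Starting from $x=m-m_0$, repeatedly subtract from $x$ a good integer in $[x/2,x]$, until $x<x_0$. This takes at most $\log_2n$ steps. The remainder $m_0+x$ is a sum of at most $m_0+x_0-1$ good integers. Padding with zeros, $m$ is a sum of exactly $\ell=\lceil\log_2n\rceil+m_0+x_0$ good integers. Hence
\[
\P(\xi_1+\dots+\xi_\ell=m)\ge e^{-2\ell\omega(n)}.
\]
By Markov's inequality, $\Sigma=\xi_{\ell+1}+\dots+\xi_n$ satisfies $\P(\Sigma\le n-\ell)\ge1/(n-\ell+1)$. On this event, $n-1-\Sigma\in[m_0,n]$. Therefore $\P(W_n=-1)\ge e^{-2\ell\omega(n)}/n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
Since $\mu([x/2,x])\sim L(x)/x$, Proposition~\ref{prop:greedy} applies with $\omega(x)=2\ln x$ and gives the first claim. By Proposition~\ref{prop:kh}~$(ii)$, $n\psi(\lambda/b_n)\to\lambda$ for all $\lambda>0$. So for large $n$, we have $r_{h_n}\le2/b_n$ and $r_{h_n-1}\ge1/(2b_n)$. Applying $\Upsilon$ and Proposition~\ref{prop:kh}~$(i)$ gives $h_n\sim\Upsilon(1/b_n)$. The second claim follows because $\ln\ln n=o(\Upsilon(1/b_n))$.
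\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}~$(i)$]
Proposition~\ref{prop:greedy} applies with some $\omega(x)=x^{o(1)}$, so $(\HS(\tau_n)-h_n)/\ln n\to0$ in probability. By definition of $h_n$, we have $h_n=o(\ln n)$ if and only if $p_k^{1/k}\to0$. This is equivalent to $r_k^{1/k}\to0$, since $\mu(0)r_k^2\le p_k\le r_k$ by Lemma~\ref{lem:newton}~$(i)$.
\end{proof}

\subsection{An example with no law of large numbers}

\begin{lemma}\label{lem:two}
Fix $b\ge2$ and $\varepsilon\in(0,1)$. Let $\bd$ be a degree sequence of length $n$ with entries in $\{0,2,3,\dots,b\}\cup\{d\}$, where $d=\lfloor\varepsilon n\rfloor>b$. If no entry equals $d$, then $h(\Psi_\bd)=\log_4n+O(1)$. Otherwise, $h(\Psi_\bd)\le\log_2\ln n+O(1)$. The implied constants depend only on $b$ and $\varepsilon$.
\end{lemma}

\begin{proof}
In the first case, \eqref{means} at $s=1$ gives $r_1\ge1/b$. Lemma~\ref{lem:newton}~$(i)$ and the bound $\Psi_\bd'(s)\le s\Psi_\bd''(0)$ give
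\[
2N(s)/s\ge\Psi_\bd''(s)/\Psi_\bd''(0)\ge(1-s)^b.
\]
As $r_j\le2^{-j}$, it follows that $2^kr_k\ge\frac2b\prod_{j\ge1}(1-2^{-j})^b$. Also $\Psi_\bd(r_k)\ge r_k^2\Psi_\bd(1)\ge r_k^2(n-1)/2$. This gives the lower bound on $h(\Psi_\bd)$, and the upper bound is part of Theorem~\ref{thm:deg}.

In the second case, \eqref{means} shows that for $s\ge1/n$,
\[
\Psi_\bd'(s)\ge d\big(1-(1-1/n)^{d-1}\big)\qquad\text{and}\qquad N(s)\Psi_\bd'(s)\le n/d+nb^2s^2.
\]
So there is $A=A(b,\varepsilon)\ge1$ with $N(s)\le A\max(s^2,1/n)$ on $[0,1]$. After $O(1)$ steps we have $Ar_k\le1/e$, and $Ar_{k+1}\le(Ar_k)^2$ as long as $r_k\ge n^{-1/2}$. Thus $r_k<n^{-1/2}$ within $\log_2\ln n+O(1)$ steps. Then $r_{k+1}\le A/n$, and $O(1)$ further steps bring the orbit below $1/n$, where $\Psi_\bd\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}~$(ii)$]
We construct weights $w(k)$ in stages and normalize them at the end. The law of $\tau_n$ depends only on $w(0),\dots,w(n-1)$, up to a common factor. Start with $w(0)=1$, $w(2)=\frac14$, $w(3)=\frac18$ and all other weights zero. At the start of stage $j\ge1$, the weights are supported in some $[0,b]$ and satisfy $\sum_k(k-1)w(k)=-2^{-j}$. Write $|w|$ for their sum. The law $\nu=w/|w|$ is aperiodic, has finite support, and has mean $1-\varepsilon$ for some $\varepsilon\in(0,1)$.

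Take $n>2^{j+1}$ large, and give $d=\lfloor\varepsilon n\rfloor>b$ a weight $t\in[0,n^{-2}]$. Let $\pi(t)$ be the probability that the resulting tree of size $n$ has a vertex with $d$ children. The function $\pi$ is continuous, and $\pi(0)=0$. Counting only the degree sequences with exactly one entry $d$ gives
\[
\frac{\pi(t)}{1-\pi(t)}\ge\frac{nt}{|w|}\cdot\frac{\nu^{*(n-1)}(n-1-d)}{\nu^{*n}(n-1)}.
\]
In the last fraction, the numerator is of order $n^{-1/2}$ by the local central limit theorem. The denominator is positive, and exponentially small by Hoeffding's inequality. So for large $n$, some $t\le n^{-2}$ satisfies $\pi(t)=\frac12$.

Apply Theorem~\ref{thm:deg} and Lemma~\ref{lem:two} conditionally on the degrees. We can choose $n=n_j$ so large that, with probability at least $1-1/j$, the ratio $\HS/\log_4n$ is within $1/j$ of the indicator that no vertex has $d$ children. Set $w(d)=t$. Since $(d-1)t<2^{-j-1}$, we can choose $w(n)>0$ so that $\sum_k(k-1)w(k)=-2^{-j-1}$. This ends stage $j$.

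Neither $w(n_j)$ nor the later weights affect trees of size $n_j$. The limiting weights have sum at most $2$ and satisfy $\sum_k(k-1)w(k)=0$. Their normalization is therefore a critical aperiodic law with the required behavior along $(n_j)$.
\end{proof}

\section{Extensions and open questions}\label{sec:open}

\begin{itemize}
\item[$(i)$] We do not claim that the error $2\log_2\ln n$ in Theorem~\ref{thm:cauchy} is sharp. For which laws in the $1$-stable domain is $\HS(\tau_n)-h_n$ tight?
\item[$(ii)$] For the special stable laws, Khanfir~\cite{Kh2} obtains convergence jointly with the rescaled tree. Theorem~\ref{thm:stable} describes only the marginal law of $\HS(\tau_n)$, and it would be natural to extend the joint statement to the whole domain of attraction.
\item[$(iii)$] Our use of monotonicity and of the coordinate $\sqrt\Psi$ is one-dimensional. The multi-type part of Khanfir's third question is not addressed here.
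\end{itemize}

\end{document}
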